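\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Invertibility under Limited Independence]{Invertibility of Random Sign Matrices\\ under Limited Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $n\times n$ random sign matrix, any $k$ entries of which are independent and uniform. We show that the value of $k$ needed to force invertibility is linear in $n$. For $n\le k\le n^2$, every such matrix satisfies
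\[
\PP\big(s_n(A)\le t/\sqrt n\big)\le C\big(t+\sqrt{n/k}\big),\qquad t\ge0,
\]
and $\sqrt n\,s_n(A)$ converges to Edelman's law when $k/n\to\infty$. Conversely, for an absolute constant $c>0$ and all large $n$, some $\lfloor cn\rfloor$-wise independent sign matrix is singular with probability at least $c$. We also locate the intermediate singular values. For real matrices whose first $k$ moments are Gaussian, the largest possible singularity probability has order $\min\{1,\sqrt{n/k}\}$.
\end{abstract}

\maketitle

\section{Introduction}

For a real $n\times n$ matrix $M$ with singular values $s_1(M)\ge\dots\ge s_n(M)$, put
\[
N(M,t)=\#\{j:s_j(M)\le t\}.
\]
This counts the directions in which solving $Mx=b$ amplifies an error in $b$ by a factor of at least $1/t$, and $N(M,0)$ is the corank. Randomized algorithms often need these counts to be small for a matrix generated from few random bits. The standard way to save bits is limited independence. We call a random $A\in\{\pm1\}^{n\times n}$ a \emph{$k$-wise independent sign matrix} if any $k$ of its entries are independent and uniform. How large must $k$ be before every such matrix is likely to be invertible?

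The fully independent case is well understood. Koml\'os \cite{Kom} showed that the singularity probability tends to zero, Kahn, Koml\'os and Szemer\'edi \cite{KKS} that it is exponentially small, and Tikhomirov \cite{Tik} that it equals $(1/2+o(1))^n$. Rudelson and Vershynin \cite{RV08,RV09} obtained the optimal lower bounds for small singular values. Tao and Vu \cite{TV} showed that $s_n$ follows the law found by Edelman \cite{Ede} for Gaussian matrices. For the intermediate singular values, see \cite{Sza,Wei,FP}. The arguments for sign matrices expose most rows and use the randomness left in the others. Under $k$-wise independence there may be none left.

Benjamini, Gurel-Gurevich and Peled \cite{BGP} posed the general problem of finding the independence that a given Boolean function needs. We solve this problem for singularity, up to a constant factor. We know of no earlier work on this case.

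\subsection*{Main result}

\begin{theorem}[Linear threshold for invertibility]\label{thm:main}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $1\le k\le n^2$ and $A$ is a $k$-wise independent sign matrix, then
\[
\EE N\big(A,t/\sqrt n\big)\le C\Big(t+\frac nk+\sqrt{\frac nk}\Big)\qquad\text{for all }t\ge0.
\]
\item[(ii)] For all large $n$, there is a $\lfloor cn\rfloor$-wise independent sign matrix $A$ with
\[
\PP(\det A=0)\ge c.
\]
\end{enumerate}
\end{theorem}

Thus, for fixed $0<\varepsilon<c$, the least $k$ that forces $\PP(\det A=0)\le\varepsilon$ lies between $cn$ and $C'n/\varepsilon^2$. Part (ii) is the main contribution. Its proof gives existence only, and the constant is small. We do not decide whether the probability in (ii) can be $1$, or whether sign matrices attain the rate $\sqrt{n/k}$ when $k\ge n$.

\subsection*{Consequences}

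The two halves of the proof give three further statements. By (ii), the first one fails for $k=\lfloor cn\rfloor$.

\begin{corollary}[Universality of the least singular value]\label{cor:edelman}
If $A_n$ is a $k_n$-wise independent $n\times n$ sign matrix and $k_n/n\to\infty$, then for every $t\ge0$,
\[
\PP\big(\sqrt n\,s_n(A_n)\le t\big)\longrightarrow1-e^{-t-t^2/2}.
\]
\end{corollary}

\begin{corollary}[Intermediate singular values]\label{cor:profile}
Let $A$ be a $k$-wise independent sign matrix, $\delta\in(0,1)$ and $1\le l\le(1-\delta)n$. Then
\[
\PP\Big(c\frac l{\sqrt n}\le s_{n+1-l}(A)\le C_\delta\frac l{\sqrt n}\Big)\ge1-C\exp\big(-cl\min\{k/n,1\}\big).
\]
\end{corollary}

\begin{corollary}[Sharp rate for Gaussian moments]\label{cor:gauss}
Consider all real $n\times n$ random matrices whose joint moments of degree at most $k$ are those of a standard Gaussian matrix. For all $n,k\ge1$, the supremum of their singularity probabilities is within absolute constant factors of $\min\{1,\sqrt{n/k}\}$.
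\end{corollary}

\subsection*{Comparison with other results on limited independence}

For a linear form in random signs, the independence needed for a given accuracy does not grow with the dimension \cite{BGP,DGJSV}. The same holds for the global spectral distribution, which is governed by moments of bounded order; see \cite{SXT}. Alon and Nussboim \cite{AN} treat properties of random graphs such as connectivity and Hamiltonicity. Chenakkod, Derezi\'nski, Dong and Rudelson \cite{CDDR} obtain well-conditioned perturbations from $O(n\log n)$ random bits. They design a particular distribution, whereas (i) concerns all $k$-wise independent ones.

The usual source of singularity cannot explain (ii). The sixth moment of the inner product of two rows shows that, already for $k=12$, a pair of equal or opposite rows occurs with probability $O(1/n)$. The linear dependence must be hidden exactly from every set of $cn$ entries.

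\subsection*{Proof strategy}

Part (i) majorizes $N$ by the trace of a Fej\'er-type polynomial, in the manner of the Chebyshev--Markov--Stieltjes inequalities.

For (ii), duality reduces the problem to showing that a nonnegative polynomial $f$ of degree $cn$ which is at least $1$ on singular sign matrices has mean at least $c$. We weight the uniform measure by $f$ and add a tiny Gaussian noise. We then study the weighted probability that $N(\cdot,t)$ is \emph{odd}. This quantity is bounded by $\EE f$. Its derivative in $t$ has an integral formula containing a determinant without absolute value, hence a polynomial. This lets us show that it has almost no frequencies above $\sqrt n$. A Bernstein-type inequality then bounds the weighted density of $s_n$ at zero by $C\sqrt n\,\EE f$. The Fourier estimate loses a factor exponential in the dimension, so we apply it to a small proportion of the rows, projected onto the kernel of the others. This projection is the one used in \cite{TV}; see also \cite{Wei,FP}.

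To bound the same density below by $c\sqrt n$, we write it as a mixture of product measures on the rows, with a weight that is quadratic in each row. In each product we round the approximate null vector to an integer vector. The rows can then be replaced, one at a time, by rows exactly orthogonal to it, and on the resulting matrices $f\ge1$.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} states the known results we need and proves the analytic and arithmetic lemmas. Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(ii). Section~\ref{sec:upper} proves part (i) and the corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standing notation}

The letters $c,C$ stand for positive absolute constants that may differ between occurrences. Numbered constants stay fixed within an argument. We write $|x|$ for the Euclidean norm, $\|M\|$ for the operator norm, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. Spheres carry surface measure, so that $(c/m)^{m/2}\le|S^{m-1}|\le(C/m)^{m/2}$. The $N(0,a^2)$ density is $\phi_a$.

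The matrix $X$ is uniform on $\{\pm1\}^{n\times n}$, $Z$ is an independent standard Gaussian matrix, and
\[
Y=X+\tau Z,\qquad \tau=n^{-10}.
\]
Their rows are $x_i,z_i,y_i$. If $A$ is $k$-wise independent, then $\EE F(A)=\EE F(X)$ for every polynomial $F$ of degree at most $k$. For a vector $y$, put
\[
\Phi(y)=\Big(\sum_j\sin^2y_j\Big)^{1/2},\qquad G(y)=e^{-\Phi(y)^2/4}.
\]
The function $\Phi$ is even and subadditive, and $\frac2\pi\dist(y,\pi\Z^n)\le\Phi(y)\le|y|$.

\subsection{Estimates for independent entries}

Suppose $M$ is $m\times m$ and $u^\top Mv$ is subgaussian with an absolute constant for all unit $u,v$. The usual net argument \cite[Section~4.4]{Ver} gives
\begin{equation}\label{eq:norm}
\PP(\|M\|>C\sqrt m)\le e^{-m},\qquad(\EE\|M\|^q)^{1/q}\le C\sqrt{m+q}.
\end{equation}
The next three statements are \cite[Theorem~1.1]{RV09}, a special case of \cite[Theorem~1.1]{FP}, and a special case of \cite[Theorem~1.3]{TV}.

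\begin{theorem}[Independent entries]\label{thm:iid}\hfill
\begin{enumerate}
\item[(a)] If $M$ is $n\times(n+1-l)$ with i.i.d.\ centered entries of variance one and bounded subgaussian norm, then $\PP(s_{\min}(M)\le t/\sqrt n)\le(Ct/l)^l+e^{-cn}$.
\item[(b)] For $1\le l\le n/2$, $\PP(s_{n+1-l}(X)>Cl/\sqrt n)\le e^{-cl}$.
\item[(c)] For $t\ge0$, $\PP(\sqrt n\,s_n(X)\le t)\to1-e^{-t-t^2/2}$.
\end{enumerate}
\end{theorem}

By interlacing, the bound in (a) also applies to $\PP(N(X,t/\sqrt n)\ge l)$. Summing over $l$ and using $ne^{-cn/q}\le Cq$, we get for $q\ge1$
\begin{equation}\label{eq:count}
\EE N(X,t/\sqrt n)\le Ct+ne^{-cn},\qquad\|N(X,t/\sqrt n)\|_q\le C(t+q).
\end{equation}
For $Z$, these bounds hold without the exponential term \cite[Theorem~1.2]{Sza}.

\subsection{Polynomials of low degree}

We use linear programming duality in the form given in \cite{Baz} and \cite[Section~3.1]{BGP}.

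\begin{lemma}[Duality]\label{lem:dual}
For $\Sigma\subset\{\pm1\}^{n\times n}$, the maximum of $\PP(A\in\Sigma)$ over $k$-wise independent $A$ equals the minimum of $\EE f(X)$ over polynomials of degree at most $k$ with $f\ge\one_\Sigma$ on the cube.
\end{lemma}

\begin{lemma}[Fourier decay]\label{lem:fourier}
Let $F$ be a polynomial of degree at most $D$ in a uniform sign vector $x$ and an independent standard Gaussian vector $z$. Then $\|F\|_4\le3^{D/2}\|F\|_2$, $\|F\|_2\le3^D\|F\|_1$, and
\[
\big|\EE Fe^{i\ip xy+i\ip zh}\big|\le2^{D/2}\|F\|_2\,G(y)\,e^{-|h|^2/4}.
\]
\end{lemma}

\begin{proof}
The first bound is hypercontractivity \cite[Chapter~9]{OD}, and the second follows by H\"older's inequality. Let $e_j$ be the degree-$j$ part of the Walsh--Hermite expansion of the exponential. Then
\[
2^{-D}\sum_{j\le D}\|e_j\|_2^2\le\sum_j2^{-j}\|e_j\|_2^2=e^{-|h|^2/2}\prod_j\big(1-\tfrac12\sin^2y_j\big).
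\]
The last claim follows by Cauchy--Schwarz.
\end{proof}

\subsection{The alternating density of singular values}

For an $m\times m$ matrix $M$ with $Mv=0$ and $|v|=1$, let $M_i$ be $M$ with row $i$ deleted. We take its determinant as a map on $v^\perp$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:vol}
\vol(M):=\det\big(M^\top M|_{v^\perp}\big)^{1/2}=\Big(\sum_i|\det M_i|^2\Big)^{1/2}.
\end{equation}
Parametrizing an $(m-1)\times m$ matrix $M_0$ by a unit null vector $v$ and its restriction to $v^\perp$ has Jacobian $|\det M_0|$. Hence, for $h\ge0$,
\begin{equation}\label{eq:KR}
\int_{S^{m-1}}\int_{M_0v=0}h(v,M_0)\,|\det M_0|\,dM_0\,dv=\int\sum_{v\in S^{m-1}\cap\ker M_0}h(v,M_0)\,dM_0 .
\end{equation}

For unit vectors $u,v$ and any $m\times m$ matrix $M$, let $M':v^\perp\to u^\perp$ be the compression of $M$, and set
\[
J_{u,v}(M)=\det\big(M'^\top M'-(u^\top Mv)^2I\big).
\]
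This is a polynomial of degree $2m-2$, and $|J_{u,v}(M)|\le\|M\|^{2m-2}$. For a Schwartz function $\mu\ge0$ on $\R^{m\times m}$, define the even Schwartz function
\[
\psi_\mu(t)=\frac12\int_{S^{m-1}\times S^{m-1}}\int_{M':v^\perp\to u^\perp}(\mu J_{u,v})(tuv^\top+M')\,dM'\,du\,dv .
\]
The first identity below is the expected Euler characteristic formula, which has been used to approximate the law of the \emph{largest} singular value \cite{KT,TJKZ}.

\begin{lemma}[Parity identity]\label{lem:parity}
For $t>0$, we have $\int_0^t\psi_\mu=\int\mu(M)\one\{N(M,t)\text{ is odd}\}\,dM$. Moreover,
\begin{equation}\label{eq:zero}
\psi_\mu(0)=\lim_{\eta\downarrow0}\frac1\eta\int_{s_m(M)\le\eta}\mu=\int_{S^{m-1}}\int_{Mv=0}\mu(M)\vol(M)\,dM\,dv.
\end{equation}
\end{lemma}

\begin{proof}
Consider the map $(t,u,v,M')\mapsto tuv^\top+M'$ for $t>0$. Moving $(u,v)$ in a tangent direction $(a,b)$ changes the two off-diagonal blocks by $ta-M'b$ and $tb-M'^\top a$. The Jacobian is therefore $|\det(t^2I-M'^\top M')|=|J_{u,v}|$.

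Almost every $M$ has two preimages for each of its singular values. At the $j$-th smallest one, $J_{u,v}$ has sign $(-1)^{j-1}$. The area formula gives the first claim. It also gives $\int\mu N(\cdot,t)$ when $J_{u,v}$ is replaced by $|J_{u,v}|$. The two integrands agree at $t=0$, and $\one\{N\text{ odd}\}\le\one\{N\ge1\}\le N$. This proves the first equality in \eqref{eq:zero}. For the second, fix $v$, note that $J_{u,v}=|\det M'|^2$ at $t=0$, and apply the transpose of \eqref{eq:KR} to the integral in $(u,M')$.
\end{proof}

Write $\widehat h(\Theta)=\int h(M)e^{i\ip\Theta M}dM$, and let $\EE_{u,v}$ denote the average over independent uniform unit vectors.

\begin{lemma}[Bernstein-type bound]\label{lem:bernstein}
For every $R>0$,
\[
\psi_\mu(0)\le CR\int\mu+\Big(\frac Cm\Big)^m\EE_{u,v}\int_{|\xi|\ge R}\int_{b\perp v}\big|\widehat{\mu J_{u,v}}(\xi v^\top+ub^\top)\big|\,db\,d\xi,
\]
where $\xi$ ranges over $\R^m$.
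\end{lemma}

\begin{proof}
Fix an even Schwartz function $K$ with $0\le\widehat K\le1$ and $\widehat K=1$ on $[-1,1]$. Fourier inversion gives
\[
\psi_\mu(0)\le\int\psi_\mu(t)RK(Rt)\,dt+\int_{|\omega|\ge R}|\widehat{\psi_\mu}(\omega)|\,d\omega.
\]
By Lemma~\ref{lem:parity}, $\psi_\mu$ has a primitive bounded by $\int\mu$. Integration by parts bounds the first term by $CR\int\mu$.

The space of matrices $tuv^\top+M'$ has orthogonal complement $\{av^\top+ub^\top:a\perp u,\ b\perp v\}$. Fourier inversion on this complement yields
\[
\widehat{\psi_\mu}(\omega)=\frac{|S^{m-1}|^2}{2(2\pi)^{2m-2}}\,\EE_{u,v}\int_{a\perp u}\int_{b\perp v}\widehat{\mu J_{u,v}}\big((\omega u+a)v^\top+ub^\top\big)\,db\,da.
\]
Put $\xi=\omega u+a$, and note that $|\xi|\ge|\omega|$.
\end{proof}

\subsection{Arithmetic structure of approximate null vectors}

The next lemma is a variant of the least common denominator bounds of \cite{RV08,RV09}. We need it for approximate null vectors and for two different tolerances, so we give a proof.

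\begin{lemma}[Distance from the lattice]\label{lem:arith}
Let $n$ be large, $1\le m\le n/1000$, and let $Y_0$ consist of $n-m$ fixed rows of $Y$. Suppose that $(\beta,T)$ equals $(\sqrt n,\sqrt n)$ or $(n^{1/4},n^{40})$, or that $m=1$ and $(\beta,T)=(\sqrt n,n^{40})$. With probability at least $1-e^{-cn}$,
\begin{equation}\label{eq:arith}
\Phi(y)+n^{-1/2}|Y_0y|\ge c\min\{|y|,\beta\}\qquad\text{whenever }|y|\le T.
\end{equation}
\end{lemma}

\begin{proof}
In all three cases,
\begin{equation}\label{eq:cases}
(T/\sqrt n)^m(\beta/\sqrt n)^{n-m}\le2^n.
\end{equation}
By \eqref{eq:norm}, we may assume $\|Y_0\|\le K\sqrt n$ for an absolute constant $K\ge1$. For fixed $p$, the Paley--Zygmund and Chernoff inequalities give $\PP(|Y_0p|<c_1\sqrt n|p|)\le e^{-c_1n}$ for some $c_1\le1$. An integer vector with $|p|\le\gamma\sqrt n$ has $\ell_1$ norm at most $\gamma^2n$. For a small absolute $\gamma$, there are therefore at most $e^{c_1n/2}$ such vectors.

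Put $\alpha=\delta\beta$, with a constant $\delta\le\gamma/2$ to be chosen. Call $p\in\Z^n$ \emph{exceptional} if $|p|\le T$ and $|Y_0p|<c_1\sqrt n\min\{|p|,\alpha\}$. By a union bound, we may assume that all exceptional vectors have $|p|>\gamma\sqrt n$.

Given $|y|\le T$, let $\pi p'$ be a nearest point of $\pi\Z^n$. Then $|p'|\le2|y|/\pi$ and $|y-\pi p'|\le\frac\pi2\Phi(y)$. If $p'$ is not exceptional, the triangle inequality gives
\begin{equation}\label{eq:transfer}
c_1\min\{|y|,\alpha\}\le n^{-1/2}|Y_0y|+4K\Phi(y).
\end{equation}
It thus suffices to exclude exceptional vectors.

Let $p$ be a shortest exceptional vector. Then \eqref{eq:transfer} applies to $y=tp$ for $0\le t\le1/2$. Since $\alpha\le|p|/2$, we have $t\alpha\le\frac12\min\{t|p|,\alpha\}$, and hence
\begin{equation}\label{eq:minimal}
\Phi(tp)\ge\frac{c_1}{8K}\min\{t|p|,\alpha\},\qquad0\le t\le\tfrac12 .
\end{equation}
Now fix a deterministic $p$ with $\gamma\sqrt n<|p|\le T$ that satisfies \eqref{eq:minimal}. For $s\ge2$ and large $n$, Esseen's inequality gives
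\[
\PP(|\ip{y_1}p|\le s)\le Cs\int_{|t|\le1/s}e^{-\Phi(tp)^2/2}\,dt\le\frac{Cs}{|p|},
\]
with $C$ independent of $\delta$. Thus $\EE e^{-\ip{y_1}p^2/\alpha^2}\le C\alpha/|p|$. By Markov's inequality, $\PP(|Y_0p|\le\alpha\sqrt n)\le e^n(C\alpha/|p|)^{n-m}$. For $r\ge\gamma\sqrt n$, at most $(Cr/\sqrt n)^n$ integer vectors have $r\le|p|\le2r$. Summing over dyadic $r$ and using \eqref{eq:cases}, we get total probability at most $C^n\delta^{n-m}$. This is at most $e^{-n}$ for small $\delta$.
\end{proof}

\section{Singularity under Linear Independence}\label{sec:lower}

By Lemma~\ref{lem:dual}, Theorem~\ref{thm:main}(ii) is equivalent to the following statement.

\begin{proposition}[Polynomial majorants of singularity]\label{prop:dual}
There are $c_0,c>0$ such that the following holds for large $n$. If $f$ has degree $k\le c_0n$, is nonnegative on all sign matrices, and is at least $1$ on the singular ones, then $\EE f(X)\ge c$.
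\end{proposition}

\subsection{Setup}

In this section $n$ is large, and $c_0$ is chosen after all other constants. For $f\ge0$ on the cube, define
\[
\Lambda(f)=\lim_{\eta\downarrow0}\eta^{-1}\EE\big[f(X)\one\{s_n(Y)\le\eta\}\big].
\]
The density of $Y$ weighted by $f(X)$ is a finite combination of Gaussians. Put $Y_v=Y(I-vv^\top)$. By \eqref{eq:zero}, the limit exists and
\begin{equation}\label{eq:Lambda}
\Lambda(f)=\int_{S^{n-1}}\EE\Big[f(X)\vol(Y_v)\prod_{i=1}^n\phi_\tau(\ip{x_i}v)\Big]dv.
\end{equation}

\subsection{Upper bound for the weighted density}

\begin{proposition}[Weighted density bound]\label{prop:trace}
If $f\ge0$ on the cube and $\deg f\le k\le c_0n$, then $\Lambda(f)\le C\sqrt n\,\EE f$.
\end{proposition}

\begin{proof}
\emph{Reduction to a block.} Split the rows into $L$ blocks whose sizes differ by at most one, where $L\ge2000$ is a constant. Until $L$ is fixed, the constants $c,C$ do not depend on it. Consider a block $I$ of size $m$. We may assume $k\le m$, and fixed powers of $n$ will be absorbed into $C^m$.

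Let $Y_0$ consist of the rows outside $I$, and let $W:\R^m\to\ker Y_0$ be an isometry. Condition on the rows of $X$ and $Z$ outside $I$, and write $\EE'$ for the conditional expectation. Then
\[
B:=Y_IW=X_IW+\tau Z',
\]
where $Z'$ is a standard Gaussian $m\times m$ matrix independent of $X_I$. The columns of $Y^{-1}$ indexed by $I$ form the matrix $WB^{-1}$. Hence $s_n(Y)\le\eta$ implies $s_m(B)\le\sqrt L\,\eta$ for some block.

Let $\mu$ be the conditional density of $B$ weighted by $f$, so that $\int\mu=\EE'f$. If $s_m(B)\le\eta$, then some row of $B$ is within $\sqrt m\,\eta$ of the span of the others. Using only the Gaussian noise, we get
\[
\eta^{-1}\EE'\big[f\one\{s_m(B)\le\eta\}\big]\le m^{3/2}\tau^{-1}\EE'f .
\]
By dominated convergence, $\Lambda(f)\le\sqrt L\sum_I\EE\psi_\mu(0)$.

By Lemma~\ref{lem:arith}, outside an event of probability $2e^{-cn}$,
\begin{equation}\label{eq:good}
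\Phi(W\theta)\ge
\begin{cases}
c|\theta|,&|\theta|\le\sqrt n,\\
cn^{1/4},&\sqrt n\le|\theta|\le n^{40}.
\end{cases}
\end{equation}
By Cauchy--Schwarz and Lemma~\ref{lem:fourier}, the excluded event contributes at most $Cn^{3/2}\tau^{-1}3^ke^{-cn/2}\EE f\le\EE f$ to $\EE\psi_\mu(0)$. It remains to show that \eqref{eq:good} implies $\psi_\mu(0)\le C\sqrt n\,\EE'f$.

\smallskip
\emph{Factorization over rows.} Put $g(\theta)=G(W\theta)e^{-\tau^2|\theta|^2/4}$ for $\theta\in\R^m$. The polynomial $fJ_{u,v}(B)$ has degree at most $3m$ in $(X_I,Z')$. By Lemma~\ref{lem:fourier} and \eqref{eq:norm}, its conditional $L^2$ norm is at most $\|f\|_4\|J_{u,v}(B)\|_4\le(Cm)^m\EE'f$. A second use of Lemma~\ref{lem:fourier} gives
\[
\big|\widehat{\mu J_{u,v}}(\xi v^\top+ub^\top)\big|\le(Cm)^m\,\EE'f\prod_{i=1}^mg(\xi_iv+u_ib).
\]
Write $b=rw$ with $|w|=1$, and put $\zeta=ru$. In polar coordinates, the measure $\EE_u\,db$ becomes $\frac{|S^{m-2}|}{|S^{m-1}|}|\zeta|^{-1}d\zeta\,\EE_w$. Lemma~\ref{lem:bernstein} with $R=\sqrt n$ therefore yields
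\begin{equation}\label{eq:factor}
\begin{gathered}
\psi_\mu(0)\le(C\sqrt n+C^m\mathcal R)\,\EE'f,\\
\mathcal R=\EE_{v,w}\int_{|\xi|\ge\sqrt n}\int_{\R^m}|\zeta|^{-1}\prod_{i=1}^mg(\xi_iv+\zeta_iw)\,d\zeta\,d\xi,
\end{gathered}
\end{equation}
where $(v,w)$ is a uniform orthonormal pair in $\R^m$.

\smallskip
\emph{The integral for one row.} Let $V$ be the plane spanned by $v$ and $w$, and let $e(V)$ be the integral of $g$ over $\{\theta\in V:|\theta|>\sqrt n\}$. We use \eqref{eq:good} up to radius $n^{40}$ and the Gaussian factor beyond it. This shows that
\begin{equation}\label{eq:plane}
e(V)\le1\quad\text{and}\quad\int_Vg\le C\qquad\text{for every }V.
\end{equation}

On average, $e(V)$ is much smaller. Take a closed ball of diameter $\sqrt n$ in $\R^m$, and let $\theta_0$ minimize $\Phi(W\theta)$ on it. Within the ball,
\[
2\Phi(W\theta)\ge\Phi(W(\theta-\theta_0))\ge c|\theta-\theta_0|.
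\]
So $G(W\theta)$ has integral at most $C^m$ over the ball. For $r\ge\sqrt n$, the shell $r\le|\theta|\le2r$ is covered by $(Cr/\sqrt n)^m$ such balls. Summing over $r=2^j\sqrt n$, we obtain
\begin{align*}
\EE_{v,w}\,e(V)&=\frac{2\pi}{|S^{m-1}|}\int_{|\theta|>\sqrt n}g(\theta)|\theta|^{2-m}\,d\theta\\
&\le\Big(\frac{Cm}n\Big)^{m/2}\sum_rr^2e^{-\tau^2r^2/4}\le C^mL^{-m/2}.
\end{align*}

\smallskip
\emph{Conclusion.} Abbreviate the product in \eqref{eq:factor} by $\Pi$. Either some pair $(\xi_i,\zeta_i)$ has norm above $\sqrt n$, or $\Pi\le e^{-c|\xi|^2-c|\zeta|^2}$. By \eqref{eq:plane},
\[
\int_{|\xi|\ge\sqrt n}\int\Pi\,d\zeta\,d\xi\le C^m\big(e(V)+e^{-cn}\big).
\]
We also have $\iint|\zeta|^{-2}\Pi\le C^m\tau^{-4}$. To see this, bound $|\zeta|^{-2}$ by $(\zeta_1^2+\zeta_2^2+\zeta_3^2)^{-1}$, keep only the Gaussian factor in the first three rows, and use \eqref{eq:plane} in the others. Cauchy--Schwarz now gives $\mathcal R\le C^m(L^{-m/2}+e^{-cn})^{1/2}$. Since $n\ge Lm/2$, a large constant $L$ makes the term $C^m\mathcal R$ in \eqref{eq:factor} at most $1$.
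\end{proof}

\subsection{Decomposition into product measures}

The factor $\vol(Y_v)$ in \eqref{eq:Lambda} is not a polynomial. We replace it using the Gaussian integral
\[
\vol(Y_v)=\vol(Y_v)^2\int_{v^\perp}e^{-|Yw|^2/2}\frac{dw}{(2\pi)^{(n-1)/2}}.
\]
Let $\sigma=(v,w,Z)$, with measure $d\sigma=(2\pi)^{-(n-1)/2}dv\,dw\,d\PP(Z)$. For a sign vector $x$, set
\[
\kappa_i(x)=e^{-\ip{x+\tau z_i}w^2/2},\qquad\rho_i(x)=\phi_\tau(\ip xv)\kappa_i(x).
\]
Then
\begin{equation}\label{eq:mixture}
\Lambda(f)=\int S_\sigma(f)\,d\sigma,\qquad S_\sigma(f):=\EE_X\Big[f(X)\vol(Y_v)^2\prod_i\rho_i(x_i)\Big].
\end{equation}
By \eqref{eq:vol}, $\vol(Y_v)^2$ is a polynomial of degree at most two in each row of $X$.

Put $Q=n^{30}$. For a small constant $c_2\le1$, call $\sigma$ \emph{regular} if
\begin{enumerate}
\item[(R1)] $|\ip{x+\tau z_i}w|\le n^3$ for all $i$ and all sign vectors $x$;
\item[(R2)] $\Phi(tv+sw)\ge c_2\sqrt n$ whenever $\sqrt n\le|t|\le Q$ and $|s|\le c_2\sqrt n$.
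\end{enumerate}

\begin{lemma}[Mass of the regular parameters]\label{lem:mass}
If $c_2$ is small enough, then $\int_{\mathrm{reg}}S_\sigma(1)\,d\sigma\ge c\sqrt n$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of $(n-1)\times n$ matrices that satisfy \eqref{eq:arith} with $(\beta,T)=(\sqrt n,n^{40})$ and have $s_{n-1}\ge1/n$. Let $Y_0$ consist of $n-1$ rows of $Y$. Lemma~\ref{lem:arith} and Theorem~\ref{thm:iid}(a) give $\PP(Y_0\in\mathcal G)\to1$.

Let $M_i$ be $Y_v$ with row $i$ deleted. Suppose that some $M_i$ lies in $\mathcal G$ and that $|Yw|^2\le2n$. Then $|w|\le n\sqrt{2n}$, so the quantity in (R1) is at most $\sqrt{2n}+2\sqrt n|w|\le n^3$. Also $|M_i(tv+sw)|\le|s|\sqrt{2n}$, so \eqref{eq:arith} gives (R2) for small $c_2$.

Under the probability density on $v^\perp$ proportional to $e^{-|Yw|^2/2}$, the mean of $|Yw|^2$ is $n-1$. Thus $|Yw|^2\le2n$ has probability at least $1/2$. Since $\vol(Y_v)\ge n^{-1/2}\sum_i|\det M_i|$, formula \eqref{eq:KR} gives
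\begin{align*}
\int_{\mathrm{reg}}S_\sigma(1)\,d\sigma&\ge\frac1{2\sqrt n}\sum_i\int\EE\Big[\one\{M_i\in\mathcal G\}|\det M_i|\prod_j\phi_\tau(\ip{x_j}v)\Big]dv\\
&=\sqrt n\,\EE\big[\one\{Y_0\in\mathcal G\}\,\phi_\tau(\ip xv)\big].
\end{align*}
In the last line, $v$ is a unit null vector of $Y_0$ and $x$ is an independent uniform sign vector.

Fix $Y_0\in\mathcal G$, so that $\Phi(tv)\ge c\min\{|t|,\sqrt n\}$ for $|t|\le n^{40}$. The set $H=\{j:|v_j|>n^{-1/4}\}$ has at most $\sqrt n$ elements. Taking $t=\sqrt n$ shows that $\gamma^2:=\sum_{j\notin H}v_j^2\ge c$. Now
\[
\EE_x\phi_\tau(\ip xv)=\frac1{2\pi}\int e^{-\tau^2t^2/2}\prod_j\cos(tv_j)\,dt .
\]
The range $|t|>\sqrt n$ contributes $o(1)$. On the remaining range, the integrand is bounded in modulus by $e^{-ct^2}$. On bounded intervals, $\prod_{j\notin H}\cos(tv_j)=e^{-\gamma^2t^2/2}+o(1)$. Hence, uniformly in $Y_0\in\mathcal G$,
\[
\EE_x\phi_\tau(\ip xv)=\EE_x\phi_\gamma\Big(\sum_{j\in H}x_jv_j\Big)+o(1)\ge\frac{e^{-1/(2\gamma^2)}}{\sqrt{2\pi}}-o(1),
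\]
by Jensen's inequality.
\end{proof}

\subsection{Passage to exactly singular matrices}

Put $\varepsilon=n^{-18}$.

\begin{lemma}[Replacing one row]\label{lem:row}
For each regular $\sigma$, there are $p\in\Z^n\setminus\{0\}$ and functions $\rho_1',\dots,\rho_n'\ge0$ supported on $\{x:\ip xp=0\}$ such that
\[
\big|\EE_x\,h(x)\big(\rho_i'(x)-\rho_i(x)\big)\big|\le\varepsilon\,\EE_xh(x)
\]
for every $h\ge0$ on $\{\pm1\}^n$ of degree at most $D=c_0n+2$.
\end{lemma}

\begin{proof}
Let $\Gamma(y)=\EE_sG(y+sw)$, where $s$ is standard normal. Take $p_j=\lfloor Qv_j\rfloor+b_j$ with independent uniform bits $b_j\in\{0,1\}$, and put $v'=p/Q$. Then $|v'-v|\le\sqrt n/Q$, and in particular $p\ne0$.

By (R2), $\Gamma(tv)\le e^{-cn}$ for $\sqrt n\le|t|\le Q$. By subadditivity of $\Phi$, also $\Gamma(tv')\le e^{-cn}$ for $\sqrt n\le|t|\le c_2Q/2$. For $c_2Q/2\le|t|\le\pi Q/2$ and any real $a$, one of $|\sin a|$ and $|\sin(a+t/Q)|$ is at least $\frac12|\sin(t/Q)|\ge c$. Independence of the bits then gives $\EE_b\Gamma(tv')\le e^{-cn}$. The sum $\sum_jp_j$ is even with probability $1/2$. We can therefore fix $p$ with even sum such that
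\[
\int_{\sqrt n\le|t|\le\pi Q/2}\Gamma(tv')\,dt\le2\pi Qe^{-cn}.
\]

Set $\rho_i'(x)=\frac Q2\kappa_i(x)\one\{\ip xp=0\}$, and let $h^\sharp(y)=\EE_x[h\kappa_i\,e^{i\ip xy}]$. Since $\ip xp$ is always even,
\[
\EE_xh\rho_i'=\frac1{2\pi}\int_{|t|\le\pi Q/2}h^\sharp(tv')\,dt,\qquad
\EE_xh\rho_i=\frac1{2\pi}\int_\R h^\sharp(tv)e^{-\tau^2t^2/2}\,dt.
\]
Normalize $\EE h=1$. Then $|h^\sharp|\le1$, and $h^\sharp$ is $\sqrt n$-Lipschitz. The parts of the two integrals with $|t|\le\sqrt n$ thus differ by at most $\tau^2n^{3/2}+2n^2/Q\le\varepsilon/2$.

Write $\kappa_i$ as the characteristic function of $s$ evaluated at $\ip{x+\tau z_i}w$. Lemma~\ref{lem:fourier} then gives $|h^\sharp|\le5^D\Gamma$. The remaining parts of the two integrals contribute at most $CQ5^De^{-cn}+\int_{|t|>Q}e^{-\tau^2t^2/2}dt$. This is below $\varepsilon/2$ when $c_0$ is small.
\end{proof}

Each replacement produces an error term in which the weight of that row is missing. The next lemma bounds these terms separately for each matrix.

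\begin{lemma}[Removing row weights]\label{lem:error}
For every fixed sign matrix $X$ and every $H\subset\{1,\dots,n\}$,
\[
\int_{\mathrm{reg}}\vol(Y_v)^2\prod_{i\notin H}\rho_i(x_i)\,d\sigma\le n^{4|H|+1}\tau^{-1}.
\]
\end{lemma}

\begin{proof}
By (R1) and $|\ip{x_i}v|\le\sqrt n$, for $i\in H$ we have
\[
1\le10\sqrt n\,\phi_{\sqrt n}(\ip{x_i}v)\,e^{-\ip{y_i}w^2/(2n^6)}.
\]
Insert these factors and integrate over all $w\in v^\perp$. The Gaussian integral is the reciprocal of the volume of $Y_v$ after the rows in $H$ are multiplied by $n^{-3}$. By \eqref{eq:vol}, it is at most $n^{3|H|}/\vol(Y_v)$. Let $\tau_i=\sqrt n$ for $i\in H$ and $\tau_i=\tau$ otherwise. The left side of the claim is then at most
\[
n^{4|H|}\int_{S^{n-1}}\EE_Z\vol(Y_v)\prod_i\phi_{\tau_i}(\ip{x_i}v)\,dv .
\]
Maximal minors are affine in each row. By Jensen's inequality, $\EE_Z\vol(Y_v)$ can only increase when the noise level of row $i$ is raised to $\tau_i$. After doing so, bound the volume by $\sum_i|\det M_i|$, and bound $\phi_{\tau_i}$ in the $i$-th term by $1/(2\tau)$. By \eqref{eq:KR}, the rest of that term integrates to $2$, the number of unit null vectors. The integral is therefore at most $n/\tau$.
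\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
Fix a regular $\sigma$. Define $S'_\sigma$ and $S^+_\sigma$ as in \eqref{eq:mixture}, with $\rho_i$ replaced by $\rho_i'$ and by $\rho_i+\varepsilon$ respectively.

Let $h$ be $f$ or $1$, and put $F=h\vol(Y_v)^2$. With the other rows fixed, $F$ is a nonnegative polynomial of degree at most $k+2$ in any one row. We telescope, and apply Lemma~\ref{lem:row} first to row $i$ and then to each earlier row:
\begin{align*}
|S'_\sigma(h)-S_\sigma(h)|&\le\varepsilon\sum_i\EE_X\Big[F\prod_{j<i}\rho'_j\prod_{j>i}\rho_j\Big]\\
&\le\varepsilon\sum_i\EE_X\Big[F\prod_{j<i}(\rho_j+\varepsilon)\prod_{j>i}\rho_j\Big]=S^+_\sigma(h)-S_\sigma(h).
\end{align*}
On the support of $\prod_i\rho_i'$ we have $Xp=0$, so $f(X)\ge1$. Thus $S'_\sigma(1)\le S'_\sigma(f)$, and
\[
S_\sigma(1)\le S_\sigma(f)+(S_\sigma^+-S_\sigma)(f+1).
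\]
Integrate over regular $\sigma$. After expanding $\prod_i(\rho_i+\varepsilon)$, Lemma~\ref{lem:error} bounds the integral of the last term by
\[
n\tau^{-1}\big((1+\varepsilon n^4)^n-1\big)(\EE f+1)\le2n^{-2}(\EE f+1).
\]
Lemma~\ref{lem:mass}, \eqref{eq:mixture} and Proposition~\ref{prop:trace} now give
\[
c\sqrt n\le C\sqrt n\,\EE f+2n^{-2}(\EE f+1).
\]
Hence $\EE f$ is bounded below by a positive constant.
\end{proof}

\section{The Upper Bound and Consequences}\label{sec:upper}

\subsection{Polynomial counting functions}

Let $d$ be odd, let $T_d$ be the Chebyshev polynomial, and let $\lambda>0$. Put
\[
P(x)=\Big(\frac{T_d(x/\lambda)}{dx/\lambda}\Big)^2,\qquad r=\frac{\sqrt n\,\lambda}d,\qquad U(M)=\sum_jP(s_j(M)).
\]
Since $P$ is an even polynomial, $U$ is a polynomial of degree $2d-2$ in the entries. We have $P(\lambda\sin\theta)=\sin^2(d\theta)/(d\sin\theta)^2$. Therefore
\begin{equation}\label{eq:P}
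P(x)\le\min\Big\{1,\frac{r^2}{nx^2}\Big\}\ \text{ on }[0,\lambda],\qquad P(x)\ge\frac13\ \text{ on }[0,r/\sqrt n].
\end{equation}
For $x>\lambda$, both $P(x)$ and $P(x)nx^2/r^2$ are at most $(2x/\lambda)^{2d}$. We control this range by $U_*(M)=\sum_{s_j(M)>\lambda}(2s_j(M)/\lambda)^{4d}$.

\begin{lemma}[Moments of the counting polynomial]\label{lem:U}
There is $C_0\ge1$ such that, if $q\ge1$ and $\lambda\ge C_0\sqrt{n+qd}$, then
\[
\|U_*(X)\|_q\le r,\qquad\EE U(X)\le Cr+Cne^{-cn},\qquad\|U(X)\|_q\le C(r+q).
\]
\end{lemma}

\begin{proof}
For large $C_0$, \eqref{eq:norm} gives $\|U_*(X)\|_q\le ne^{-4d}\le n/d\le r$. By \eqref{eq:P},
\[
U(X)\le U_*(X)+\sum_{i\ge0}4^{1-i}N(X,2^ir/\sqrt n).
\]
Now apply \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $\lambda=C_0\sqrt{n+k}$. The number $t_0=2\sqrt n\,\lambda/k$ has order $n/k+\sqrt{n/k}$. By monotonicity and the bound $N\le n$, we may assume $t_0\le t\le n$. Let $d$ be the largest odd integer not exceeding $\sqrt n\,\lambda/t$. Then $2d\le k$ and $t\le r\le3t$, so
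\[
\EE N(A,t/\sqrt n)\le3\,\EE U(A)=3\,\EE U(X)\le Ct+Cne^{-cn}.
\]
Since $k\le n^2$, we have $t\ge n^{-1/2}$, and the last term is absorbed.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:edelman}]
Consider the point processes $\sum_j\delta_{\sqrt n s_j}$ of $A_n$ and of $X$. By Theorem~\ref{thm:main}(i), both are tight in the vague topology on $[0,\infty)$. Pass to any subsequence along which they converge in law, to $\xi$ and $\xi'$ respectively. Both limits give expected mass at most $Ct$ to $[0,t]$. The smallest point is a continuous function of a point measure. By Theorem~\ref{thm:iid}(c), it therefore suffices to show that $\xi$ and $\xi'$ have the same law.

Let $h_a(y)=\sin^2(ay)/(ay)^2$, and fix $a_1,\dots,a_q>0$, not necessarily distinct. Take $\lambda=K\sqrt n$ and odd $d_i\sim a_iKn$. Choose the constant $K$ so large that Lemma~\ref{lem:U} applies with exponent $2q$. Call the resulting polynomials $P_i$ and $U_i$. Then $P_i(y/\sqrt n)\to h_{a_i}(y)$ locally uniformly.

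By \eqref{eq:P} and Theorem~\ref{thm:main}(i), points in $[T,Kn]$ contribute $O(1/T)$ to $\EE U_i(A_n)$, uniformly in $n$. Since $\operatorname{tr}(A_n^\top A_n)^n$ has degree $2n\le k_n$, we also have $\PP(\|A_n\|>\lambda)\le n\,\EE(\|X\|/\lambda)^{2n}\to0$. Hence $(U_i(A_n))_i$ converges in law to $(\xi(h_{a_i}))_i$, and the same holds for $X$ and $\xi'$.

For large $n$, the joint moments of the $U_i$ up to order $2q$ agree for $A_n$ and $X$. They are bounded, by Lemma~\ref{lem:U}. Thus
\[
\EE\prod_i\xi(h_{a_i})=\EE\prod_i\xi'(h_{a_i}).
\]
The same lemma gives $\|\xi'(h_a)\|_q\le C(1/a+q)$, so these moments determine the joint laws. Finally, the continuous function $a\mapsto a^2\xi(h_a)=\int\frac{1-\cos2ay}{2y^2}\,d\xi(y)$ determines $\xi$, by uniqueness in the L\'evy--Khintchine formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
We may assume that $k\le n$ and that $lk/n$ exceeds a large constant. Take $\lambda=2C_0\sqrt n$, so that $d=2C_0n/r$. Then Lemma~\ref{lem:U} applies to all exponents up to $r/C_0$. By choosing $d$, we can place $r$ in any interval $[r_0,3r_0]$ with $0<r_0\le n$. Given $r$, let $q$ be the largest even integer not exceeding $c_3rk/n$, where $c_3$ is small enough that $4qd\le k$.

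For the lower bound, take $r\in[c_4l,3c_4l]$ with $c_4$ small. Then
\[
\PP\big(N(A,r/\sqrt n)\ge l\big)\le(3/l)^q\,\EE U(X)^q\le(Cr/l)^q\le e^{-q}.
\]

For the upper bound, the identity $\sum_js_j(A)^2=n^2$ gives $s_{n+1-l}(A)\le\sqrt{n/\delta}$. We may therefore assume that $l/n$ is below a small constant. For a constant $K\ge1$ with $Kr\le n$, set
\[
V(M)=\sum_jP(s_j)^2\Big(1-\frac{ns_j^2}{K^2r^2}\Big),\qquad s_j=s_j(M).
\]
This polynomial has degree less than $4d$. The bounds on $P$ give $|V|\le U+U_*$ and
\[
\tfrac19N(\cdot,r/\sqrt n)-K^{-2}U-U_*\le V\le N(\cdot,Kr/\sqrt n).
\]
Outside an event of probability $Ce^{-cr}$, we have $N(X,r/\sqrt n)\ge cr$, $U(X)\le Cr$ and $U_*(X)=0$. These follow from Theorem~\ref{thm:iid}(b), Lemma~\ref{lem:U} and \eqref{eq:norm} respectively. For large $K$, they imply $ar\le V(X)\le br$ with absolute constants $0<2a\le b$. By Cauchy--Schwarz on the excluded event, and for small $c_3$,
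\[
\EE\Big(1-\frac{V(A)}{br}\Big)^q=\EE\Big(1-\frac{V(X)}{br}\Big)^q\le\Big(1-\frac ab\Big)^q+C^qe^{-cr}\le2\Big(1-\frac ab\Big)^q.
\]
Markov's inequality gives $\PP(V(A)\le ar/2)\le2e^{-cq}$. Take $r\in[2l/a,6l/a]$. Then $N(A,Kr/\sqrt n)\ge l$ with the required probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
The upper bound follows from the proof of Theorem~\ref{thm:main}(i), with $Z$ in place of $X$. The exponential term is then absent, so $k$ is unrestricted.

For the lower bound, let $\gamma$ be the density of $Z$. By \eqref{eq:zero}, $\nu(f)=\psi_{f\gamma}(0)/\psi_\gamma(0)$ defines a probability measure $\nu$ on singular matrices. The squared determinant of a standard Gaussian matrix of order $n-1$ has mean $(n-1)!$, so
\[
\psi_\gamma(0)=\tfrac12|S^{n-1}|^2(2\pi)^{1/2-n}(n-1)!\ge c\sqrt n .
\]
Let $f\ge0$ be a polynomial of degree at most $k$. Lemmas~\ref{lem:fourier} and~\ref{lem:bernstein}, together with \eqref{eq:norm}, give
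\[
\psi_{f\gamma}(0)\le\big(CR+C^{n+k}e^{-R^2/8}\big)\EE f(Z).
\]
Take $R$ to be a large multiple of $\sqrt{n+k}$, and put $\theta=c(1+k/n)^{-1/2}$. Then $\theta\nu(f)\le\frac12\EE f(Z)$.

The functional $f\mapsto\EE f(Z)-\theta\nu(f)$ is thus strictly positive on nonzero nonnegative polynomials of degree at most $k$. It lies in the interior of their dual cone, which is the closure of the convex cone generated by point evaluations. In finite dimension, a convex set contains the interior of its closure. The functional is therefore given by a positive measure. Adding $\theta\nu$ to this measure gives a probability law with Gaussian moments up to degree $k$ and singularity probability at least $\theta$.
\end{proof}

\end{document}
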